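\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\PP}{\cl{P}}
\newcommand{\PV}{\cl{PV}}
\newcommand{\APX}{\cl{APX}_1}
\newcommand{\APC}{\cl{APC}_1}
\newcommand{\TAPX}{\cl{TAPX}}
\newcommand{\Tone}{\cl{T}^1_2}
\newcommand{\Sone}{\cl{S}^1_2}
\newcommand{\Stwo}{\cl{S}^2_2}
\newcommand{\HARD}{\cl{HARD}^{\cl{A}}}
\newcommand{\dWPHP}{\cl{dWPHP}}
\newcommand{\rWPHP}{\cl{rWPHP}}
\newcommand{\Log}{\cl{Log}}
\newcommand{\Fix}{\cl{Fix}}
\newcommand{\val}{\cl{val}}
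\newcommand{\zo}{\{0,1\}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\eps}{\varepsilon}

\title{Approximate Counting, NP Induction,\\ and the Cost of Derandomizing Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory $\APX$ of Chen, Li, Oliveira, and Williams (2026) supports probabilistic reasoning through four local axioms for an approximate counting oracle. It was designed to avoid the dual weak pigeonhole principle on which Je\v{r}\'abek's theory $\APC$ rests, and its relativized version is now known not to prove even the retraction principle.

We show that the two foundations become equivalent once induction for $\cl{NP}$ predicates is allowed. The counting axioms together with $\Tone$ prove the dual weak pigeonhole principle, and the resulting theory is a conservative extension of $\Tone+\APC$. The proof of the principle is elementary and relativizes, although neither ingredient alone proves the relativized principle. Consequently, Adleman's theorem is equivalent over $\Tone$ to the existence of exponentially hard functions, and a feasible proof of $\cl{prBPP}=\cl{prP}$ would place all of $\APC$ inside $\Tone$.

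We also answer the question of Chen et al.\ of whether derandomizing proofs forces a general derandomization of computation. If $\APX$ is conservative over $\PV_1$, then there is one constant $d$ such that every problem in $\cl{prBPP}$ can be solved in deterministic time $2^{O(n^d)}$ on infinitely many input lengths. In particular, $\cl{BPP}\neq\cl{EXP}$. An oracle shows that arguments of this kind cannot reach $\cl{prBPP}=\cl{prP}$, or even $\cl{prBPP}=\cl{prZPP}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Bounded arithmetic measures a theorem by the computational complexity of the concepts that its proof needs. For deterministic polynomial time, the standard theory is Cook's $\PV_1$ \cite{Coo75,KPT91}. For probabilistic arguments there are now two candidates. Je\v{r}\'abek's $\APC$ \cite{Jer04,Jer07a} adds to $\PV_1$ the dual weak pigeonhole principle $\dWPHP(\PV)$, which says that no efficient function maps a set onto a noticeably larger one. From this principle it obtains hard Boolean functions, then pseudorandom generators, and finally approximate counting. The theory $\APX$ of Chen, Li, Oliveira, and Williams \cite{CLOW26} starts at the last step. It has a symbol $\PP$ for the approximate acceptance probability of a circuit, and four axioms that constrain $\PP$ locally.

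This second approach raises three questions about the role of randomness in proofs.

\begin{itemize}
\item \emph{Does approximate counting need the pigeonhole principle?} The evidence so far suggests that it does not. Under cryptographic and complexity assumptions, $\APX$ is strictly weaker than $\APC$ \cite{CLOW26}. Korten, Li, Oliveira, and Ren \cite{KLOR26} showed that relativized $\APX$ does not prove even the weaker retraction principle $\rWPHP$. They recover the pigeonhole principles by passing to an oracle that counts with multiplicative error.
\item \emph{What would a feasible proof of $\cl{prBPP}=\cl{prP}$ require?} In \cite{CLOW26}, such a proof is a polynomial-time function for which $\PV_1$ proves the four axioms. The familiar route to derandomization passes through hard functions, and one may hope that a feasible proof could avoid them.
\item \emph{Must one derandomize computation in order to derandomize proofs?} Suppose that $\APX$ is conservative over $\PV_1$, so that $\PP$ can be removed from the proof of any statement that does not mention it. The last open problem of \cite[Section 5.2]{CLOW26} asks whether this implies $\cl{prBPP}=\cl{prP}$, $\cl{prBPP}=\cl{prZPP}$, or any general derandomization that is currently unknown.
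\end{itemize}

\paragraph{Summary of contributions.}
\begin{enumerate}
\item \textbf{The two foundations agree over $\cl{NP}$ induction.} In Buss's theory $\Tone$, the additive counting axioms prove $\dWPHP(\PV)$. They prove nothing more in the language of $\PV$.
\item \textbf{Feasible derandomization yields provable hardness.} Any proof of $\cl{prBPP}=\cl{prP}$ in $\PV_1$ gives a proof in $\Tone$ that exponentially hard functions exist. Over $\Tone$, non-uniform derandomization and the existence of such functions are equivalent.
\item \textbf{Derandomizing proofs derandomizes computation.} Conservativity of $\APX$ over $\PV_1$ gives a nontrivial deterministic simulation of all of $\cl{prBPP}$, and it separates $\cl{BPP}$ from $\cl{EXP}$. The two collapses named in the question do not follow by relativizing arguments.
\end{enumerate}

\subsection{Main Contributions}

\subsubsection{Approximate Counting and the Dual Weak Pigeonhole Principle}

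Let $\TAPX$ be $\APX$ together with induction for $\Sigma^b_1(\PP)$ formulas, that is, for $\cl{NP}$ predicates that may call the counting oracle. Thus $\TAPX$ is obtained from $\Tone$ in the same way as $\APX$ is obtained from $\PV_1$.

\begin{theorem}[Main Theorem]\label{thm:main}
$\TAPX$ proves $\dWPHP(\PV)$, and this remains true in the relativized setting. Moreover, a sentence in the language of $\PV$ is provable in $\TAPX$ if and only if it is provable in $\Tone+\APC$.
\end{theorem}

The second statement covers sentences of every quantifier complexity. Whatever separates $\APX$ from $\APC$ therefore disappears when both are given $\cl{NP}$ induction.

\begin{remark}[Both ingredients are needed]
Without the counting axioms, the relativized principle is unprovable in $\Tone$, and even in $\Stwo$ \cite{Rii93}. With the counting axioms and only the induction of $\Sone$, it is still unprovable. Indeed, $\dWPHP$ implies the $\forall\Sigma^b_1$ principle $\rWPHP$, so a proof would contradict \cite{KLOR26} by Theorem~\ref{thm:buss} below. Hence $\Tone$ is the first level of Buss's hierarchy at which the relativized theorem holds.
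\end{remark}

\subsubsection{Feasible Derandomization and Hard Functions}

Let $\cl{Adleman}$ be the sentence stating that, for every length bound, some circuit satisfies the four counting axioms up to that bound. This is the non-uniform counterpart of the formalization of $\cl{prBPP}=\cl{prP}$ in \cite{CLOW26}. It expresses Adleman's theorem \cite{Adl78} for promise problems.

\begin{corollary}[Derandomization and Hardness over $\Tone$]\label{cor:main}\leavevmode
\begin{enumerate}
\item Over $\Tone$, the sentence $\cl{Adleman}$ is equivalent to $\dWPHP(\PV)$.
\item If $\PV_1$, or just $\Tone$, proves the counting axioms for some $\PV$ function, then $\APC\subseteq\Tone$.
\item $\TAPX$ is conservative over $\Tone$ if and only if $\APC\subseteq\Tone$. In that case, some language in $\cl{E}^{\cl{NP}}$ needs circuits of size $\Omega(2^n/n)$ at all large lengths, and every problem in $\cl{prMA}$ can be solved in $\cl{P}^{\cl{NP}}$.
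\end{enumerate}
\end{corollary}

Over $\Sone$, the principle $\dWPHP(\PV)$ is equivalent to the existence of Boolean functions of exponential circuit complexity \cite{Jer04}. The first item thus says that, over $\Tone$, approximate counting has a circuit implementation exactly when hard functions exist.

\subsubsection{Derandomization of Proofs versus Derandomization of Computation}

The third item of Corollary~\ref{cor:main} concerns proofs that use $\cl{NP}$ induction. Our next result concerns $\APX$ itself.

\begin{theorem}[Conservativity Implies Derandomization]\label{thm:cons}
Suppose that $\APX$ is conservative over $\PV_1$. Then there is a constant $d$ with the following property. Every problem in $\cl{prBPP}$ has a deterministic algorithm that runs in time $2^{O(n^d)}$ and, for infinitely many $n$, is correct on all inputs of length $n$ in the promise. In particular, $\cl{BPP}\neq\cl{EXP}$.
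\end{theorem}

The exponent $d$ is independent of the running time and the randomness of the algorithm being simulated. By the theorem of Impagliazzo and Wigderson \cite{IW01}, $\cl{BPP}\neq\cl{EXP}$ also gives an average-case derandomization: for every $\gamma>0$, every language in $\cl{BPP}$ can be decided in deterministic time $2^{n^\gamma}$ with high probability over any polynomial-time samplable ensemble, on infinitely many lengths.

The proof of Theorem~\ref{thm:cons} uses only that $\PV_1$ is a true universal theory of polynomial-time functions. It therefore works relative to any oracle $A$, with $\PV_1$ replaced by the set $\cl{Th}_\forall(A)$ of all true universal sentences of $\PV(A)$. The next theorem limits what any such argument can give.

\begin{theorem}[A Relativization Barrier]\label{thm:oracle}
There is an oracle $A$ such that $\APX(A)+\cl{Th}_\forall(A)$ is conservative over $\cl{Th}_\forall(A)$, while $\cl{RP}^A\not\subseteq\cl{coNTIME}^A[2^{n^d}]$ for every constant $d$.
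\end{theorem}

Relative to this oracle $\cl{prBPP}\neq\cl{prZPP}$, and the words ``for infinitely many $n$'' cannot be dropped from Theorem~\ref{thm:cons}.

\paragraph{What remains open.} We do not decide whether $\PV_1$ proves $\cl{prBPP}=\cl{prP}$, whether $\APX$ is conservative over $\PV_1$, or whether unrelativized $\APX$ proves $\rWPHP(\PV)$. Our results also suggest the following question.

\begin{open}
Suppose that $\PV_1$ proves the counting axioms for some $\PV$ function. Does it follow that $\Sone$ proves $\dWPHP(\PV)$?
\end{open}

\subsection{Techniques}

\subsubsection{Counting Sparse Sets with Compressed Flows (Theorem~\ref{thm:main})}

Suppose that $G$ maps $\zo^k$ onto a much larger cube, and let $m=k+2$. For a string $u$ of length at most $m$, let $S_u$ be the set of inputs whose image begins with $u$. With exact counting, one would show $|S_u|\geq 2^{m-|u|}$ by induction from long $u$ to short $u$, and reach a contradiction at the empty string. However, the sets $S_u$ can be exponentially sparse, and then an additive estimate of their density carries no information.

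We measure $S_u$ differently. Send $N$ units of flow from the root of the binary tree whose leaves are $\zo^k$, and let each leaf in $S_u$ absorb at most one unit. If almost all of the flow is absorbed, then $S_u$ has at least about $N$ elements. The absorbed fraction is the success probability of a random walk. An additive estimate of that probability determines the absorbed amount up to a small fraction of $N$, however small $N$ is compared with $2^k$.

A flow has an exponentially long description, while $\PP$ accepts only small circuits. Here we use the surjection a second time. We describe a flow by a $k$-bit seed whose image under $G$ lists the splitting ratio at the root and the seeds of the two subtrees. Given seeds of flows into $S_{u0}$ and $S_{u1}$, we show by induction on the height that their sum is approximately described by one seed of the same length. The description never grows, and the relative errors add up over only $O(k^2)$ steps. We end with a flow that delivers nearly $2^{k+2}$ units to $2^k$ leaves, which local consistency rules out.

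The two main inductions are on $\Pi^b_2$ formulas and have polynomial length. Buss's conservation theorem then transfers the proof to $\TAPX$.

\subsubsection{A Teacher Who Starts with the Cheapest Mistake (Theorem~\ref{thm:cons})}

We find a theorem of $\APX$ that does not mention $\PP$. It says that, for every list of circuits, one can choose output bits none of which can be refuted as a majority value. A proof of this sentence in $\PV_1$ gives a polynomial-time student who finds such bits after fewer than $c$ refutations, for a constant $c$.

One refutation may contain enough randomness to solve the whole list, so the student seems of little use. We therefore give the student circuits from $c$ problems that use rapidly increasing amounts of randomness. The teacher always refutes a mistake on the cheapest problem. Some problem is never refuted, and the student solves it using only refutations for cheaper problems. Those can be found by exhaustive search, in time that does not depend on the randomness of the problem being solved.

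\subsection{Related Work}

\paragraph{Approximate counting in bounded arithmetic.} That $\APC$ can simulate the counting axioms is shown in \cite{CLOW26}, building on \cite{Jer07a}. This gives the easy direction of Theorem~\ref{thm:main}. The closest result in the other direction is the proof of $\dWPHP$ from multiplicative counting axioms in \cite{KLOR26}. Our argument keeps the original additive axioms. The bit-fixing argument of Section~\ref{sec:tools} is from \cite{CLOW26}.

\paragraph{Hard functions from counting oracles.} Ayd{\i}nl{\i}o\u{g}lu, Gutfreund, Hitchcock, and Kawachi \cite{AGHK11} construct hard truth tables by approximately counting the circuits that agree with a prefix, and our outer induction follows the same counting argument. Exponential lower bounds for $\cl{E}^{\cl{NP}}$ follow from $\cl{prBPP}=\cl{prP}$ by the algorithmic method \cite{Wil13,CLW20}. Ren and Williams \cite{RW26} solve Range Avoidance on infinitely many lengths with a $\cl{prMA}$ oracle and one bit of advice. These results concern correct oracles and algorithms in the standard model, and \cite{Wil13,CLW20,RW26} use PCPs. Theorem~\ref{thm:main} assumes only the local axioms.

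Unfolding a surjection along a binary tree goes back to Paris, Wilkie, and Woods \cite{PWW88}; see also \cite{Jer04,Kor21}. Walking down a tree with probabilities proportional to counts is the classical link between counting and sampling \cite{JVV86}. Our use of compression is similar in spirit to the proof that $\cl{NP}\subseteq\cl{P}/\cl{poly}$ implies $\cl{AM}=\cl{MA}$ \cite{AKSS95}.

\paragraph{Student--teacher arguments.} The witnessing theorem of Kraj\'{\i}\v{c}ek, Pudl\'ak, and Takeuti \cite{KPT91} was applied to choice principles by Cook and Thapen \cite{CT06}, and to $\dWPHP$ by Kraj\'{\i}\v{c}ek \cite{Kra21}. Our sentence is a choice principle whose refutations are a majority version of Lautemann's covers \cite{Lau83}.

\section{Formal Definitions and Basic Tools}

\subsection{Notation and Theories}

We write $\eps$ for the empty string, and $n\in\Log$ when $n$ is the length of a string. All theories include the language and axioms of the universal theory $\PV_1$. The theory $\Tone$ has induction for $\Sigma^b_1$ formulas. The theory $\cl{S}^i_2$ has \emph{length induction}, meaning induction up to numbers in $\Log$, for $\Sigma^b_i$ formulas, or equivalently for $\Pi^b_i$ formulas \cite{Bus86}.

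The scheme $\dWPHP(\PV)$ states that no $\PV$ function, with parameters, maps $[a|b|]$ onto $[a(|b|+1)]$ when $a>0$. Its instances are $\forall\Sigma^b_2$ sentences, and $\APC\eqdef\PV_1+\dWPHP(\PV)$. The scheme $\rWPHP(\PV)$ rules out only those surjections that have a $\PV$ right inverse.

\paragraph{The counting axioms.} The language $\PV(\PP)$ has a symbol $\PP(C,\Delta)$ of polynomially bounded output length, and a symbol for each polynomial-time algorithm that calls it. We write $\PP_\delta(C)$ for $\PP(C,\Delta)$ when $\delta=1/|\Delta|$. The circuit $C$ has no $\PP$ gates. Let $\Fix_b(C)$ be $C$ with its rightmost input set to $b$. The theory $\APX$ consists of $\PV_1(\PP)$, which includes induction for quantifier-free formulas, and the following universal axioms, where $\delta^{-1},\delta'^{-1},\beta^{-1}\in\Log$.
\begin{itemize}
\item (\emph{Basic}). $\PP_\delta(C)$ is a rational number in $[0,1]$.
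\item (\emph{Boundary}). If $C$ reads none of its inputs, then $\PP_\delta(C)$ is its output bit.
\item (\emph{Precision Consistency}). $|\PP_\delta(C)-\PP_{\delta'}(C)|\leq\delta+\delta'+\beta$.
\item (\emph{Local Consistency}). If $C$ has an input, then
\[
\Bigl|\PP_\delta(C)-\tfrac12\bigl(\PP_\delta(\Fix_0(C))+\PP_\delta(\Fix_1(C))\bigr)\Bigr|\leq2\delta+\beta.
\]
\end{itemize}

We write $\Tone(\PP)$ and $\Stwo(\PP)$ when the induction formulas may use the symbols of $\PV(\PP)$.

\begin{definition}
$\TAPX\eqdef\APX+\Tone(\PP)$.
\end{definition}

\begin{definition}
The sentence $\cl{Adleman}$ states that for every $n\in\Log$ there is a multi-output circuit $Q$ such that the four axioms hold, with $Q(C,\Delta)$ in place of $\PP(C,\Delta)$, whenever their free variables have length at most $n$. The output of $Q$ is cut to the length allowed for $\PP$.
\end{definition}

We relativize as in \cite{KLOR26}. A new oracle symbol may be called by all algorithms, and it may also label gates of the circuits given to $\PP$.

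\subsection{Results from Bounded Arithmetic}

The first three results below hold when the language has extra function symbols of polynomially bounded output length.

\begin{theorem}[Buss \cite{Bus86,Bus90}]\label{thm:buss}
Let $U$ be a universal sentence. Then $\Stwo+U$ is $\forall\Sigma^b_2$-conservative over $\Tone+U$, and $\Sone+U$ is $\forall\Sigma^b_1$-conservative over $\PV_1+U$.
\end{theorem}

The usual statement has no $U$. To add it, write $U$ as $\forall z\,U_0(z)$, and suppose that $\Stwo+U$ proves $\forall x\,\psi(x)$ with $\psi\in\Sigma^b_2$. By Parikh's theorem \cite{Par71}, there is a polynomial $q$ such that $\Stwo$ proves
\begin{equation}\label{eq:parikh}
\forall x\,\bigl(\psi(x)\lor\exists z\,(|z|\leq q(|x|)\land\lnot U_0(z))\bigr).
\end{equation}
This sentence is $\forall\Sigma^b_2$, so $\Tone$ proves it too. The other case is the same.

\begin{lemma}[Stretching a Surjection \cite{PWW88,Tha02,Jer07b}]\label{lem:stretch}
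$\Sone$ proves that if an instance of $\dWPHP(\PV)$ fails, then there is $k\in\Log$ with $k\geq1$ such that, for every $k'\in\Log$, some circuit maps $\zo^k$ onto $\zo^{k'}$.
\end{lemma}

\begin{theorem}[KPT Witnessing \cite{KPT91}]\label{thm:kpt}
Let $T$ be a universal theory and let $\psi$ be an existential formula. If $T$ proves $\forall x\,\exists b\,\forall z\,\psi(x,b,z)$, then there are terms $f_1,\dots,f_c$ such that $T$ proves
\[
\forall x\,\forall z_1\cdots\forall z_c\ \bigvee_{j=1}^{c}\psi\bigl(x,f_j(x,z_1,\dots,z_{j-1}),z_j\bigr).
\]
\end{theorem}

The theorem is often stated for quantifier-free $\psi$, and the same proof covers this case. If no such disjunction is provable, compactness gives a model of $T$ with elements $x,z_1,z_2,\dots$ that falsify the $j$-th disjunct for every $j$, where $f_1,f_2,\dots$ enumerates all terms. Both $T$ and $\lnot\psi$ are universal. Hence the substructure generated by these elements is a model of $T$ in which the sentence fails.

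\begin{theorem}[{\cite[Theorem 2.13]{Jer07a} and \cite[Section 5.3.1]{CLOW26}}]\label{thm:hard}
There is an extension $\HARD$ of $\PV_1(\alpha)$ with the following properties. It is conservative over $\APC$. It proves that $\alpha(x)$ depends only on the length of $x$. It proves the four counting axioms for a certain $\PV(\alpha)$ term $\cl{NW}(C,\Delta)$.
\end{theorem}

\subsection{Probabilistic Reasoning at a Fixed Precision}\label{sec:tools}

Fix $\eta^{-1}\in\Log$ and write $p(C)\eqdef\PP_\eta(C)$. With $\beta=\eta$, Local Consistency has error $3\eta$. For a string $z$, let $C|_z$ be obtained by fixing the last $|z|$ inputs of $C$ to $z$, so that $C|_{bz}=\Fix_b(C|_z)$. The next lemma combines the averaging and re-randomization arguments of \cite{CLOW26}.

\begin{lemma}[Averaging with Shifts]\label{lem:avg}
$\APX$ proves the following. Let $C_1,\dots,C_t$ be circuits with $\ell$ inputs, let $s_1,\dots,s_t\in\zo^\ell$, let $\lambda_1,\dots,\lambda_t$ be integers, and let $\Lambda\eqdef\sum_i|\lambda_i|$. If $\sum_i\lambda_iC_i(y\oplus s_i)\geq\gamma$ for every $y\in\zo^\ell$, then
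\[
\sum_i\lambda_i\,p(C_i)\geq\gamma-3\ell\eta\Lambda.
\]
\end{lemma}

\begin{proof}
For $z\in\zo^j$, let $\mu(z)\eqdef\sum_i\lambda_i\,p(C_i|_{z\oplus s_i'})$, where $s_i'$ consists of the last $j$ bits of $s_i$. For each $i$, the strings $0z$ and $1z$ select the two one-bit restrictions of $C_i|_{z\oplus s_i'}$, in some order. By Local Consistency, the smaller of $\mu(0z)$ and $\mu(1z)$ is at most $\mu(z)+3\eta\Lambda$.

A $\PV(\PP)$ function starts from $\eps$ and repeatedly moves to the extension with the smaller value. By quantifier-free induction, it ends at a string $y\in\zo^\ell$ with $\mu(y)\leq\mu(\eps)+3\ell\eta\Lambda$. The Boundary Axiom gives $\mu(y)=\sum_i\lambda_iC_i(y\oplus s_i)\geq\gamma$.
\end{proof}

\begin{corollary}\label{cor:tools}
$\APX$ proves the following for circuits $C,D$ with $\ell$ inputs.
\begin{enumerate}
\item[(a)] If $C(y)\leq D(y)$ for all $y$, then $p(C)\leq p(D)+6\ell\eta$.
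\item[(b)] If $C(y)=0$ for all $y$, then $p(C)\leq3\ell\eta$.
\item[(c)] If $\kappa\leq\ell$ and $2^\kappa\in\Log$, then $\bigl|p(C)-2^{-\kappa}\sum_{r\in\zo^\kappa}p(C|_r)\bigr|\leq3\kappa\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), apply Lemma~\ref{lem:avg} with zero shifts to $D-C\geq0$ and to $-C\geq0$. For (c), the sums have feasibly many terms. By Local Consistency, fixing one more bit changes the average by at most $3\eta$, and quantifier-free induction finishes the proof.
\end{proof}

\section{The Dual Weak Pigeonhole Principle from Approximate Counting}\label{sec:main}

In Sections~\ref{sec:flows}--\ref{sec:contradiction} we reason in $\APX+\Stwo(\PP)$. We assume that an instance of $\dWPHP(\PV)$ fails, and we derive a contradiction. Let $k$ be given by Lemma~\ref{lem:stretch}, and let $m\eqdef k+2$. Let $K=2^\kappa$ be the least power of two with $K\geq20m^2$, and put
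\[
L\eqdef(k+1)\kappa,\qquad \eta\eqdef\frac{1}{9LK},\qquad \theta\eqdef\frac2K.
\]
The numbers $K$, $L$ and $\eta^{-1}$ are in $\Log$. As before, $p(C)$ means $\PP_\eta(C)$. Fix a circuit
\[
G\colon\zo^k\to\zo^{2k+2\kappa+2}
\]
that is onto. For $|u|\leq m$ and $x\in\zo^k$, let $\chi_u(x)$ be $1$ if $G(x)$ begins with $u$, and $0$ otherwise. For $|u|<m$ we have
\begin{equation}\label{eq:split}
\chi_u(x)=\chi_{u0}(x)+\chi_{u1}(x).
\end{equation}

\subsection{Compressed Flows}\label{sec:flows}

\paragraph{Seeds.} A \emph{seed} is a string $s\in\zo^k$. We parse $G(s)$ as two seeds $s^0,s^1$, followed by two nonnegative integers $a_0(s),a_1(s)$ of $\kappa+1$ bits each. If these integers sum to more than $K$, we redefine both to be $0$. Since $G$ is onto, the following holds.
\begin{quote}
$(\ast)$ For all seeds $w_0,w_1$ and all integers $c_0,c_1\geq0$ with $c_0+c_1\leq K$, there is a seed $w$ with $w^b=w_b$ and $a_b(w)=c_b$ for both $b\in\zo$.
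\end{quote}

\paragraph{Nodes and loads.} A \emph{node of height $h$} is a string $v\in\zo^{k-h}$, where $0\leq h\leq k$. The root $\eps$ has height $k$. A \emph{load at height $h$} is a number $N\in[0,2^m]$ that is an integer multiple of $K^{h-k}$. Loads have polynomially many bits, so quantifiers over them are bounded. If $N$ is a load at height $h>0$ and $0\leq a\leq K$ is an integer, then $aN/K$ is a load at height $h-1$.

Informally, a node $v$ with seed $s$ and load $N$ passes the load $a_b(s)N/K$ and the seed $s^b$ to its child $vb$. Any remainder is discarded. A leaf $v$ with load $N$ absorbs $\min\{N,\chi_u(v)\}$. The following circuit samples one path of this process.

\begin{definition}[Test Circuit]
Let $|u|\leq m$, let $v$ be a node of height $h$, let $s$ be a seed, and let $N$ be a load at height $h$. The circuit $T_u(v,s,N)$ has $(h+1)\kappa$ inputs. It reads them as integers $r_0,\dots,r_h\in\{0,\dots,K-1\}$, with $r_h$ rightmost.
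\begin{itemize}
\item If $h=0$, it accepts if and only if $\chi_u(v)=1$ and $(r_0+1)N\leq K$.
\item If $h>0$, it sets $b=0$ when $r_h<a_0(s)$, sets $b=1$ when $a_0(s)\leq r_h<a_0(s)+a_1(s)$, and otherwise rejects. It then outputs the value of $T_u(vb,s^b,a_b(s)N/K)$ on $r_0,\dots,r_{h-1}$.
\end{itemize}
The \emph{absorbed flow} is $F_u(v,s,N)\eqdef N\cdot p(T_u(v,s,N))$.
\end{definition}

The recursion follows one path, so it is a loop with $h$ iterations. We take $T_u(v,s,N)$ to be the standard circuit for this polynomial-time algorithm. A $\PV$ function constructs the circuit, and $\PV_1$ proves that it obeys the two clauses above. Hence $F$ is a $\PV(\PP)$ function. Every test circuit has at most $L$ inputs.

\begin{lemma}[Flow Lemma]\label{lem:flow}
Let $|u|\leq m$, let $v$ be a node of height $h$, let $s$ be a seed, and let $N$ be a load at height $h$.
\begin{itemize}
\item \emph{(Absorption).} If $h=0$, then $\bigl|F_u(v,s,N)-\min\{N,\chi_u(v)\}\bigr|\leq\theta N$.
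\item \emph{(Conservation).} If $h>0$, then
\[
\Bigl|F_u(v,s,N)-\sum_{b\in\zo}F_u\bigl(vb,s^b,a_b(s)N/K\bigr)\Bigr|\leq\theta N.
\]
\item \emph{(Load Reduction).} If $N'\leq N$ is a load at height $h$, then
\[
F_u(v,s,N')\geq F_u(v,s,N)-(N-N')-\theta N.
\]
\end{itemize}
\end{lemma}

\begin{proof}
All three statements are trivial for $N=0$. Let $N>0$ and $T\eqdef T_u(v,s,N)$.

\emph{Absorption.} The circuit $T$ has $\kappa$ inputs, and it accepts exactly $\chi_u(v)\cdot\min\{K,\lfloor K/N\rfloor\}$ of their $K$ settings. The accepted fraction is thus within $1/K$ of $\min\{N,\chi_u(v)\}/N$. By Corollary~\ref{cor:tools}(c) and the Boundary Axiom, $p(T)$ is within $3\kappa\eta\leq1/K$ of the accepted fraction. Now multiply by $N$.

\emph{Conservation.} Let $T_b\eqdef T_u(vb,s^b,a_b(s)N/K)$. Consider the $K$ restrictions $T|_r$ of the rightmost block. Of these, $a_0(s)$ compute the same function as $T_0$, another $a_1(s)$ compute the same function as $T_1$, and the rest compute $0$. The three parts of Corollary~\ref{cor:tools} give
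\[
\Bigl|p(T)-\sum_b\frac{a_b(s)}{K}\,p(T_b)\Bigr|\leq3\kappa\eta+6L\eta\leq9L\eta\leq\theta.
\]
Again multiply by $N$.

\emph{Load Reduction.} Let $T'\eqdef T_u(v,s,N')$. On each input, $T$ and $T'$ follow the same path, and the load of $T'$ never exceeds that of $T$. So $T\leq T'$ pointwise, and $p(T')\geq p(T)-\theta$ by Corollary~\ref{cor:tools}(a). Since $p(T)\leq1$,
\[
N'p(T')\geq N'p(T)-\theta N\geq Np(T)-(N-N')-\theta N.\qedhere
\]
\end{proof}

Two consequences follow by induction on the height. A tree cannot absorb much more than its number of leaves, and one unit of flow can be routed to any chosen leaf.

\begin{lemma}[Capacity Lemma]\label{lem:capacity}
For $|u|\leq m$, every node $v$ of height $h$, every seed $s$, and every load $N$ at height $h$,
\[
F_u(v,s,N)\leq2^h+(h+1)\theta N.
\]
\end{lemma}

\begin{proof}
Fix $u$. We use length induction on $h$ for the $\Pi^b_1(\PP)$ formula that quantifies over $v$, $s$ and $N$. The case $h=0$ follows from Absorption. For $h>0$, the loads of the two children sum to at most $N$. Conservation and the induction hypothesis give $F_u(v,s,N)\leq2\cdot2^{h-1}+h\theta N+\theta N$.
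\end{proof}

\begin{lemma}[Single Path Lemma]\label{lem:path}
For every $u\in\zo^m$, there is a seed $s$ with $F_u(\eps,s,1)\geq1-(k+1)\theta$.
\end{lemma}

\begin{proof}
As $G$ is onto, there is $x\in\zo^k$ with $\chi_u(x)=1$. Let $v_h$ be the prefix of $x$ of length $k-h$. We show, by $\Sigma^b_1(\PP)$ length induction on $h$, that some seed $s$ satisfies $F_u(v_h,s,1)\geq1-(h+1)\theta$.

For $h=0$, any seed works by Absorption. For $h>0$, write $v_{h-1}=v_hb$, and let $s'$ work for $v_{h-1}$. By $(\ast)$, there is a seed $s$ with $s^b=s'$, $a_b(s)=K$ and $a_{1-b}(s)=0$. Conservation gives $F_u(v_h,s,1)\geq F_u(v_{h-1},s',1)-\theta$.
\end{proof}

\subsection{Merging Two Flows}

The next lemma is the main step. It replaces two seeds by one, and loses only a small fraction of the total load.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $|u|<m$ and $h\leq k$. For every node $v$ of height $h$, all seeds $s,t$, and all loads $M,N$ at height $h$ with $M+N\leq2^m$, there is a seed $w$ such that
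\[
F_u(v,w,M+N)\geq F_{u0}(v,s,M)+F_{u1}(v,t,N)-4(h+1)\theta\,(M+N).
\]
\end{lemma}

\begin{proof}
Fix $u$. For a given $h$, the claim consists of bounded universal quantifiers over $v,s,t,M,N$, a bounded existential quantifier over $w$, and a quantifier-free inequality. It is a $\Pi^b_2(\PP)$ formula, so we may use length induction on $h$. Write $Z\eqdef M+N$. If $Z=0$, both sides vanish, so assume $Z>0$.

\paragraph{Base Case.} Let $h=0$, and let $w$ be any seed. By \eqref{eq:split},
\[
\min\{Z,\chi_u(v)\}\geq\min\{M,\chi_{u0}(v)\}+\min\{N,\chi_{u1}(v)\}.
\]
Applying Absorption to each of the three terms gives the claim, with error $2\theta Z$.

\paragraph{Induction Case.} Let $h>0$. For $b\in\zo$, put
\[
M_b\eqdef\frac{a_b(s)M}{K},\qquad N_b\eqdef\frac{a_b(t)N}{K},\qquad Z_b\eqdef M_b+N_b.
\]
These are loads at height $h-1$, and $Z_0+Z_1\leq Z$. The induction hypothesis, applied at $v0$ and at $v1$, gives seeds $w_0,w_1$ with
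\begin{equation}\label{eq:ih}
F_u(vb,w_b,Z_b)\geq F_{u0}(vb,s^b,M_b)+F_{u1}(vb,t^b,N_b)-4h\theta Z_b.
\end{equation}

We would like to pass the load $Z_b$ to the child $vb$, but splitting ratios must be multiples of $1/K$. So we round down. Let $c_b\eqdef\lfloor KZ_b/Z\rfloor$ and $Z_b'\eqdef c_bZ/K$. Then $c_0+c_1\leq K$, each $Z_b'$ is a load at height $h-1$, and
\begin{equation}\label{eq:round}
0\leq Z_b-Z_b'\leq Z/K=\theta Z/2.
\end{equation}
By $(\ast)$, there is a seed $w$ with $w^b=w_b$ and $a_b(w)=c_b$. Therefore
\begin{align*}
F_u(v,w,Z)
&\geq\sum_bF_u(vb,w_b,Z_b')-\theta Z
&&\text{(Conservation)}\\
&\geq\sum_bF_u(vb,w_b,Z_b)-3\theta Z
&&\text{(Load Reduction, \eqref{eq:round})}\\
&\geq\sum_b\bigl(F_{u0}(vb,s^b,M_b)+F_{u1}(vb,t^b,N_b)\bigr)-(4h+3)\theta Z
&&\text{(by \eqref{eq:ih})}\\
&\geq F_{u0}(v,s,M)+F_{u1}(v,t,N)-(4h+4)\theta Z
&&\text{(Conservation)}.
\end{align*}
The second and third lines use $Z_0+Z_1\leq Z$.
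\end{proof}

\subsection{Reaching a Contradiction}\label{sec:contradiction}

\begin{lemma}[Doubling Lemma]\label{lem:double}
For every $j\leq m$ and every $u\in\zo^{m-j}$, there is a seed $s$ with
\[
F_u(\eps,s,2^j)\geq\bigl(1-4(j+1)(k+1)\theta\bigr)\cdot2^j.
\]
\end{lemma}

\begin{proof}
For a given $j$, the claim is a $\Pi^b_2(\PP)$ formula, and we use length induction. The case $j=0$ follows from Lemma~\ref{lem:path}. Assume the claim for some $j<m$, and let $u\in\zo^{m-j-1}$. Take seeds $s$ and $t$ for $u0$ and $u1$. Lemma~\ref{lem:merge}, with $h=k$ and $M=N=2^j$, gives a seed $w$ with
\[
F_u(\eps,w,2^{j+1})\geq\bigl(1-4(j+1)(k+1)\theta\bigr)\cdot2^{j+1}-4(k+1)\theta\cdot2^{j+1}.
\]
This is the claim for $j+1$.
\end{proof}

Take $j=m$ and $u=\eps$ in Lemma~\ref{lem:double}, and compare with Lemma~\ref{lem:capacity} at the root. We obtain
\[
\bigl(1-4(m+1)(k+1)\theta\bigr)\cdot2^m\leq2^k+(k+1)\theta\cdot2^m.
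\]
Dividing by $2^m$ and using $k=m-2$ gives
\[
\frac34\leq(4m+5)(m-1)\,\theta\leq5m^2\cdot\frac2K\leq\frac12,
\]
a contradiction. We have shown that
\begin{equation}\label{eq:stwo}
\APX+\Stwo(\PP)\vdash\dWPHP(\PV).
\end{equation}

\subsection{Relationship to \texorpdfstring{$\APC$}{APC1}: Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{lemma}\label{lem:expand}
Every model of $\Tone+\APC$ has an elementary extension that satisfies $\cl{Adleman}$ and expands to a model of $\TAPX$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hard} and compactness, the model has an elementary extension $\mathcal{M}$ that expands to a model of $\HARD$. Interpreting $\PP$ as $\cl{NW}$ makes it a model of $\APX$.

The value $\alpha(x)$ depends only on $|x|$. So for every length $n$ in $\mathcal{M}$, one element of $\mathcal{M}$ lists all values of $\alpha$ on strings of length at most $n$. On arguments of bounded length, each $\PV(\PP)$ function thus agrees with a $\PV$ function that takes such a list as a parameter. Converting this function for $\PP$ into a circuit gives $\cl{Adleman}$.

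An instance of $\Sigma^b_1(\PP)$ induction, with fixed parameters and up to a fixed element, involves only arguments of bounded length. It is therefore equivalent in $\mathcal{M}$ to an instance of $\Sigma^b_1$ induction with one more parameter. That instance holds because $\mathcal{M}\models\Tone$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The counting axioms are universal, and the instances of $\dWPHP(\PV)$ are $\forall\Sigma^b_2$. So \eqref{eq:stwo} and Theorem~\ref{thm:buss} show that $\TAPX$ proves $\dWPHP(\PV)$. The argument only evaluates $G$ and never inspects its gates. It is unchanged when $G$ and the test circuits have oracle gates.

It follows that $\TAPX$ contains $\Tone+\APC$. Conversely, by Lemma~\ref{lem:expand}, every $\PV$ sentence provable in $\TAPX$ holds in every model of $\Tone+\APC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Lemma~\ref{lem:expand} shows that $\Tone+\dWPHP(\PV)$ proves $\cl{Adleman}$. For the converse, let $\forall x\,\psi(x)$ be an instance of $\dWPHP(\PV)$, and let $U$ be the conjunction of the counting axioms. By \eqref{eq:stwo}, the theory $\Tone(\PP)$ proves \eqref{eq:parikh} without assuming $U$. In that proof, replace $\PP$ by the evaluation of a circuit $Q$, treated as a parameter. Then $\Tone$ proves that $\psi(x)$ holds whenever some $Q$ satisfies the axioms up to length $q(|x|)$. The sentence $\cl{Adleman}$ supplies such a $Q$.

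(2) Replace $\PP$ by the given $\PV$ function in the $\TAPX$ proof of $\dWPHP(\PV)$. Every axiom becomes a theorem of $\Tone$.

(3) The equivalence is immediate from Theorem~\ref{thm:main}. Suppose that $\Tone$ proves $\dWPHP(\PV)$. The $\forall\Sigma^b_2$ theorems of $\Tone$ are witnessed in $\cl{FP}^{\cl{NP}}$ \cite{Bus90}. Apply this to the map that sends a circuit with $n$ inputs and size $2^n/(10n)$ to its truth table. We obtain, in time $2^{O(n)}$ with an $\cl{NP}$ oracle, a truth table outside its range (cf.\ \cite{Kor21}). This gives the lower bound. The generator of \cite{IW97}, built from that table, reduces any $\cl{prMA}$ question to one $\cl{NP}$ query.
\end{proof}

\section{Conservativity over \texorpdfstring{$\PV_1$}{PV1} and Derandomization}

\subsection{A Choice Principle Provable in \texorpdfstring{$\APX$}{APX1}}

\begin{definition}[Refutation]
Let $C$ be a circuit with $\ell$ inputs, and let $b\in\zo$. A \emph{refutation} of $(C,b)$ is a nonempty list $S$ of $\ell$-bit strings such that, for every $y\in\zo^\ell$, at least two thirds of the entries $s$ of $S$ satisfy $C(y\oplus s)\neq b$.
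\end{definition}

\begin{definition}[Majority Choice]
The sentence $\cl{MC}$ states that for every list of circuits $\vec C=(C_1,\dots,C_t)$ there is a string $b$ such that no pair $(C_i,b_i)$ has a refutation. Missing bits of $b$ are read as $0$.
\end{definition}

This is a sentence $\forall\vec C\,\exists b\,\forall z\,\psi(\vec C,b,z)$ in the language of $\PV$. The formula $\psi$ says that $z$ is not a pair $(i,S)$ in which $S$ refutes $(C_i,b_i)$. It is existential, since one string $y$ witnesses that a list fails to be a refutation.

\begin{lemma}\label{lem:mc}
$\APX$ proves $\cl{MC}$.
\end{lemma}

\begin{proof}
We reason in $\APX$. Let $\ell\geq1$ bound the number of inputs of every $C_i$, and let $\eta\eqdef1/(30\ell)$. A $\PV(\PP)$ function computes the string $b$ in which $b_i=1$ if and only if $p(C_i)\geq1/2$.

Suppose that $S$ refutes $(C_i,b_i)$. If $b_i=0$, then $\sum_{s\in S}C_i(y\oplus s)\geq2|S|/3$ for all $y$. Lemma~\ref{lem:avg} gives $p(C_i)\geq2/3-1/10>1/2$. If $b_i=1$, then $-\sum_{s\in S}C_i(y\oplus s)\geq-|S|/3$ for all $y$, and the same lemma gives $p(C_i)\leq1/3+1/10<1/2$. Both cases contradict the choice of $b_i$.
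\end{proof}

We now work in the standard model. Call a bit $b$ \emph{wrong} for $C$ if $\Pr_y[C(y)\neq b]\geq3/4$.

\begin{lemma}\label{lem:short}
If $b$ is wrong for a circuit $C$ with $\ell$ inputs, then $(C,b)$ has a refutation with $72(\ell+1)$ entries.
\end{lemma}

\begin{proof}
Choose the entries uniformly and independently. By Hoeffding's inequality, the condition fails for a fixed $y$ with probability at most $\exp(-2\cdot72(\ell+1)/12^2)=e^{-(\ell+1)}$. A union bound over the $2^\ell$ strings $y$ completes the proof.
\end{proof}

\subsection{From a Student to an Algorithm: Proof of Theorem~\ref{thm:cons}}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Lemma~\ref{lem:mc} and the hypothesis, $\PV_1$ proves $\cl{MC}$. Theorem~\ref{thm:kpt} gives polynomial-time functions $f_1,\dots,f_c$, which we view as a student. In round $i$, the student proposes the string $f_i(\vec C,z_1,\dots,z_{i-1})$, and the teacher replies with $z_i$. No teacher can reply with a refutation in all $c$ rounds.

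\paragraph{Choosing the problems.} Assume for contradiction that no constant $d$ has the stated property. Set $d_1\eqdef1$. For $j=1,\dots,c$, choose a problem $\Pi_j\in\cl{prBPP}$ that no deterministic $2^{O(n^{d_j})}$-time algorithm solves on infinitely many lengths. Fix a polynomial-time algorithm $R_j$ for $\Pi_j$ with error at most $1/4$ that uses $O(n^{e_j})$ random bits. Then set $d_{j+1}\eqdef\max\{d_j,2e_j\}$.

For a length $n$, let $\vec C$ list the circuits
\[
C_{j,x}(r)\eqdef R_j(x;r)\qquad(1\leq j\leq c,\ x\in\zo^n),
\]
ordered first by $j$ and then by $x$. We call $j$ the \emph{level} of $C_{j,x}$. The list can be written down in time $2^{O(n)}$.

\paragraph{The teacher.} In each round, the teacher finds the first position at which the proposed bit is wrong. It returns that position and the lexicographically first refutation of the size given in Lemma~\ref{lem:short}. If no bit is wrong, the game ends. The game must end after at most $c-1$ refutations. So there is a level $j(n)\leq c$ at which the teacher never refutes a bit.

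\paragraph{The algorithms.} For each $j\leq c$, define an algorithm $A_j$. On input $x\in\zo^n$, it builds $\vec C$ and simulates the game for as long as the proposal has a wrong bit at a level below $j$. In the first round without such a bit, it outputs the bit proposed for $C_{j,x}$. This round exists because the game ends.

The simulation needs acceptance probabilities and refutations only at levels $i<j$. For each circuit at such a level, exhaustive search finds them in time $2^{O(n^{2e_i})}$. The student runs in time $2^{O(n)}$. Hence $A_j$ runs in time $2^{O(n^{d_j})}$.

Now let $j=j(n)$, and consider the round in which $A_j$ stops. No bit below level $j$ is wrong. If a bit at level $j$ were wrong, the teacher would refute a bit at level $j$ in this round, contrary to the choice of $j(n)$. So no bit at level $j$ is wrong. For $x$ in the promise of $\Pi_j$, the incorrect answer is wrong for $C_{j,x}$. Therefore $A_{j(n)}$ solves $\Pi_{j(n)}$ on all inputs of length $n$ in the promise.

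Some value $j$ equals $j(n)$ for infinitely many $n$. Then $A_j$ contradicts the choice of $\Pi_j$.

\paragraph{Separating $\cl{BPP}$ from $\cl{EXP}$.} By the standard diagonalization, $\cl{EXP}$ contains a language on which every deterministic $2^{O(n^d)}$-time algorithm errs at every large length. By what we have just proved, that language is not in $\cl{BPP}$.
\end{proof}

\subsection{A Relativization Barrier: Proof of Theorem~\ref{thm:oracle}}

The oracle hides a set of \emph{keys}. An algorithm that holds a key can count correctly up to the length of that key. An algorithm without a key receives counts from a world in which there are no keys. These counts may be false, but nobody can expose an inconsistency without finding a key.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
For a set $X$ of nonempty strings and a string $w$, let
\[
X[w]\eqdef\begin{cases}\{x\in X:|x|\leq|w|\}&\text{if }w\in X,\\ \varnothing&\text{otherwise.}\end{cases}
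\]
A query to the oracle $A_X$ consists of a string $w$, an oracle circuit $C$, and an index. The answer is the indexed bit of the pair
\[
\Bigl(\,[w\in X],\ \ \val(w,C)\eqdef\Pr_y\bigl[C^{A_{X[w]}}(y)=1\bigr]\Bigr).
\]
Malformed queries receive the answer $0$. The queries made by $C$ are shorter than any query that contains $C$. So this defines $A_X$, for all $X$ at once, by recursion on the query length.

We will use one observation repeatedly. Let $Y=\{x\in X:|x|\leq t\}$ for some $t\geq0$. Then
\begin{equation}\label{eq:agree}
\text{$A_X$ and $A_Y$ agree on every query whose first component is not in $X\setminus Y$.}
\end{equation}
Indeed, such a component $w$ lies in both sets or in neither, and $X[w]=Y[w]$.

\paragraph{Choosing the keys.} We build $X$ in stages, starting from $\varnothing$. Each pair of a nondeterministic oracle machine $B$ and a constant $d\geq1$ is treated at infinitely many stages. At such a stage, choose $n\geq2$ so that $t\eqdef n^{d+1}$ is at least $2^{t'}$, where $t'$ is the value used at the previous stage. Run $B$ on $1^n$ for $2^{n^d}$ steps with the current oracle. If no path accepts, add nothing. Otherwise fix an accepting path, and add to $X$ every string of length $t$ that is not the first component of a query on that path. This adds at least half of $\zo^t$, and the path still accepts by \eqref{eq:agree}. Later keys are too long to occur in the queries of this stage.

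Let $A\eqdef A_X$ for the final set $X$, whose elements we call keys. At each length, either no string is a key or at least half of the strings are. Hence
\[
L_d\eqdef\{1^n:\text{some key has length }n^{d+1}\}\in\cl{RP}^A.
\]
By construction, no nondeterministic machine accepts the complement of $L_d$ within $2^{n^d}$ steps for all large $n$. As $d$ is arbitrary, this proves the separation.

\paragraph{Universal properties of the oracle.} Both $\val$ and the test for being a key are $\PV(A)$ functions. The following are true universal statements, so they belong to $\cl{Th}_\forall(A)$. The second and third follow from \eqref{eq:agree}.
\begin{enumerate}
\item[(i)] $\val(w,C)$ is a rational in $[0,1]$. If $C$ has an input, it is the average of $\val(w,\Fix_0(C))$ and $\val(w,\Fix_1(C))$.
\item[(ii)] Suppose that $C$ reads none of its inputs. Then $\val(w,C)$ is the output of $C^A$, unless the evaluation of $C^A$ makes a query whose first component is a key outside $X[w]$.
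\item[(iii)] If $w$ and $w'$ are keys of length at least $|C|$, then $\val(w,C)=\val(w',C)$.
\item[(iv)] If $w$ and $w'$ are keys and $|w|<|w'|$, then $2^{|w|}\leq|w'|$.
\end{enumerate}

\paragraph{Expanding a model.} To prove conservativity, we expand an arbitrary model $\mathcal{M}$ of $\cl{Th}_\forall(A)$ to a model of $\APX(A)$. Our interpretation of $\PP(C,\Delta)$ ignores $\Delta$, so Precision Consistency is automatic.

\emph{Case 1: some $a\in\mathcal{M}$ is longer than every key in $\mathcal{M}$.} We claim that $\mathcal{M}$ has no key or has a longest key. If a key $w$ satisfies $2^{|w|}>|a|$, it is a longest one by (iv). Otherwise all keys have length at most $\log|a|$, and a $\PV(A)$ function of $a$ finds a longest key, if there is one, by exhaustive search.

Let $w$ be a longest key, or $\eps$ if there is none, and set $\PP(C,\Delta)\eqdef\val(w,C)$. The Basic Axiom and Local Consistency follow from (i). The Boundary Axiom follows from (ii), since $\mathcal{M}$ contains no key outside $X[w]$. Every $\PV(A,\PP)$ function is now a $\PV(A)$ function with the parameter $w$. So the defining equations and quantifier-free induction hold.

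\emph{Case 2: for every $a\in\mathcal{M}$, some key in $\mathcal{M}$ is at least as long as $a$.} Set $\PP(C,\Delta)\eqdef\val(w,C)$ for any key $w$ with $|w|\geq|C|$. This is well defined by (iii). More generally, evaluate a $\PV(A,\PP)$ function by answering its $\PP$ queries with $\val(w,\cdot)$, for any key $w$ longer than its running time. By (iii), the result does not depend on $w$.

Each instance of an axiom, including induction up to a fixed element, involves only arguments of bounded length. One sufficiently long key $w$ therefore serves for the whole instance. The instance then holds as in Case 1. The exception in (ii) cannot occur, because $C$ makes no query longer than $w$.
\end{proof}

\end{document}
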